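\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\bk}{{\boldsymbol{k}}}
\newcommand{\bl}{{\boldsymbol{l}}}
\newcommand{\bn}{{\boldsymbol{n}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sh}{\mathbin{\sqcup\mkern-3mu\sqcup}}

\title{A Positivstellensatz for Multiple Zeta Values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider an integer linear combination of multiple zeta values of large weight $w$,
with coefficients at most $A$ in absolute value.
We prove that if its value is at least $A\exp(-cw/\log^2w)$,
then it can be rewritten with nonnegative integer coefficients.
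This fails for the threshold $A\exp(-2w\log w)$.
The main step is to show that every normalized nonnegative solution
of some classical linear relations in weight $w$ is close to the real one.
As consequences, we prove Yamamoto's positivity conjecture on interpolated
multiple zeta values in two ranges of indices,
and for all indices up to a factor $\zeta(n)$.
\end{abstract}

\maketitle

\section{Introduction}
An index $\bk=(k_1,\ldots,k_r)$ of positive integers has weight $k_1+\dots+k_r$
and depth $r$. It is admissible if $k_r\ge2$, and then its multiple zeta value (MZV) is
\[\zeta(\bk)\coloneqq\sum_{0<n_1<\dots<n_r}\frac1{n_1^{k_1}\cdots n_r^{k_r}}.\]
By a \emph{sum of MZVs} we mean a linear combination of MZVs of one weight
with nonnegative integer coefficients.
An inequality between MZVs is sometimes explained by an identity
which expresses the difference of its two sides as such a sum. For example,
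\[\zeta(3,2)-\zeta(2,3)=5\zeta(1,4).\]
The sums of MZVs of a given weight form a discrete subset of $\R$,
so one might expect this to be rare.
Our main theorem says that it happens for every linear inequality of large weight
which is not extremely close to an equality.

\begin{thm}\label{thm:main}
There is a constant $c>0$ such that the following hold for all sufficiently large $w$.
Let $\xi=\sum_\bk a_\bk\zeta(\bk)$, where $\bk$ runs over the admissible indices
of weight $w$ and $a_\bk\in\mathbb Z$.
\begin{enumerate}
\item The number $\xi$ is a sum of MZVs of weight $w$ whenever
\begin{equation}\label{eq:main}
\xi\ge\exp\Bigl(-\frac{cw}{\log^2w}\Bigr)\max_\bk|a_\bk|.
\end{equation}
\item There is a choice of $a_\bk\in\{0,\pm1\}$ for which $\xi\ge\exp(-2w\log w)$
but $\xi$ is not a sum of MZVs of weight $w$.
\end{enumerate}
\end{thm}

Thus the optimal threshold is $\exp(-w^{1+o(1)})$.
As an example of (1), the number $\zeta(w-2,2)-3\zeta(w-3,3)$ is a sum of MZVs
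for all large $w$, because it tends to $\zeta(2)-3\zeta(3)+2=0.038\ldots$.
The identities obtained in (1) are formal consequences of the classical relations
listed in \S2.

The first consequence covers all homogeneous linear inequalities, however tight.
It is an analogue of P\'olya's theorem \cite{P} on positive polynomials.

\begin{cor}\label{cor:polya}
An integer linear combination $\xi$ of MZVs of one weight is nonnegative
if and only if $\zeta(n)\xi$ is a sum of MZVs for all sufficiently large $n$.
\end{cor}
\begin{proof}
Suppose that $\xi>0$. The harmonic product expands $\zeta(n)\xi$ with coefficients
bounded independently of $n$, and $\zeta(n)\xi>\xi$.
Hence Theorem \ref{thm:main} applies for large $n$. The rest is obvious.
\end{proof}

The second consequence concerns the interpolated MZV
$\zeta^t(\bk)=\sum_{d=1}^rS_d(\bk)t^{r-d}$ of \cite{Y1}.
Here $S_d(\bk)$ is the sum of $\zeta(\bl)$ over the indices $\bl$ of depth $d$
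which arise from $\bk$ by adding up adjacent entries.
Yamamoto \cite{Y2} proved that
\[D_d(\bk)\coloneqq S_d(\bk)-S_{d+1}(\bk)\ge0\qquad(1\le d<r),\]
and conjectured that $D_d(\bk)$ is always a sum of MZVs.

\begin{cor}\label{cor:Y}
There are constants $c,C>0$ with the following properties,
where $\bk$ is admissible of weight $w$ and $1\le d<r$.
\begin{enumerate}
\item If $w$ is large and $k_1\ge w-cw/\log^3w$,
then $D_d(\bk)$ is a sum of MZVs for every $d$.
\item The proportion of those $\bk$ of weight $w$ for which $D_d(\bk)$ is a sum of MZVs
for every $d\le cw/\log^3w$ tends to $1$ as $w\to\infty$.
\item For all $\bk$ and $d$, the product $\zeta(n)D_d(\bk)$ is a sum of MZVs
for every $n\ge Cw\log^3w$.
\end{enumerate}
\end{cor}

The proof of Theorem \ref{thm:main} studies the dual of the cone spanned by formal MZVs.
We call its normalized elements states (\S2),
and show that every state of large weight is close to the real evaluation.
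We do this first for values of height one (\S3),
and then reduce the general case to that one (\S4).
Farkas' lemma then gives nonnegative real coefficients.
We obtain integer coefficients from the fact that, for suitable $N$,
the value $\zeta(N)$ is a very large integer multiple of $\zeta(2,\ldots,2)$ (\S5).
Corollary \ref{cor:Y} is deduced in \S6.

Expansions of MZVs with integer coefficients of either sign
were studied in \cite{HMSW}.
The closest precedents for our result on states are two uniqueness theorems.
A theorem of Li, discussed in \cite{Ke}, characterizes the MZVs up to scaling
among multiple Dirichlet series by the double shuffle relations.
In physics, it was proposed in \cite{HLRW} and shown in \cite{WZ}
that positivity and monodromy relations single out the Veneziano amplitude,
which is a generating function of the MZVs of height one.
The idea of determining the odd zeta values from the even ones by positivity
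appears there.
These results use all weights at once,
whereas we need an estimate for a linear functional in a single weight.

We do not settle Yamamoto's conjecture in full.
In large weight it remains open only when $D_d(\bk)<\exp(-cw/\log^2w)$,
and Theorem \ref{thm:main} (2) shows that positivity alone
cannot decide the question for very small numbers.

\subsection*{Use of AI}
This paper, including its proofs, was produced by an AI system.
No step depends on a computer calculation.

\section{Formal values and states}
From now on $w$ is sufficiently large.
The letters $c$ and $C$ denote positive absolute constants which may change
from line to line, and all implied constants are absolute.

We identify $\bk$ with the word $yx^{k_1-1}\cdots yx^{k_r-1}$.
Thus a word is admissible if it begins with $y$ and ends with $x$.
Its MZV $Z(u)$ is the iterated integral from $0$ to $1$ of the forms
$x=dt/t$ and $y=dt/(1-t)$, read from left to right.
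The real span $\mathfrak H^0$ of the empty word and the admissible words
is a graded ring under the shuffle product $\sh$,
and $Z\colon\mathfrak H^0\to\R$ is a homomorphism.
We use the following known relations.
\begin{itemize}
\item[(R1)] The harmonic product formula, which expands $\zeta(\bk)\zeta(\bl)$
by ordering the summation variables.
\item[(R2)] The duality $Z(u)=Z(u^\dagger)$,
where $u^\dagger$ is $u$ reversed with $x$ and $y$ exchanged.
\item[(R3)] The sum formula \cite{G}, which says that the MZVs of weight $k$
and any fixed depth $d<k$ add up to $\zeta(k)$, and its weighted variant \cite{OZ}
\[\sum_{b=2}^{k-1}2^b\zeta(k-b,b)=(k+1)\zeta(k)\qquad(k\ge3).\]
\item[(R4)] Euler's formula
$(2n+1)\zeta(2n)=2\sum_{j=1}^{n-1}\zeta(2j)\zeta(2n-2j)$ for $n\ge2$.
\item[(R5)] The Aomoto--Drinfeld formula \cite{A,D}, in its differentiated form
\begin{multline*}
\qquad(a+b)Z(y^ax^b)=\binom{a+b}a\zeta(a+b)\\
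-\sum_{0<i<a,\ 0<j<b}\binom{i+j}i\zeta(i+j)Z(y^{a-i}x^{b-j}).
\end{multline*}
\item[(R6)] For $j\ge0$ and the word $u$ of any nonempty index $\bk$,
\[Z\bigl((u\sh y^j)x\bigr)
=\sum_{\substack{0<n_1<\dots<n_r\\ 0<m_1\le\dots\le m_j\le n_r}}
\frac1{n_1^{k_1}\cdots n_r^{k_r}\cdot n_r\cdot m_1\cdots m_j},\]
where the right side is expanded by ordering the variables.
This is a case of the integral--series identity \cite{KY}. It follows from
$\int_0^1t^{n-1}(1-t)^{-s}dt=n^{-1}\prod_{m\le n}(1-s/m)^{-1}$.
\end{itemize}
Let $I\subset\mathfrak H^0$ be the ideal generated by these relations,
with products read as shuffle products, and put $\cA=\mathfrak H^0/I=\bigoplus_k\cA_k$.
A generator of weight $k$ has integer coefficients
whose absolute values add up to at most $C^k$.
A shuffle product of two words of total length $k$ has at most $2^k$ terms. Hence
\begin{equation}\label{eq:short}
\text{$I_k$ is spanned by integer vectors with entries bounded by $C_0^k$}
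\end{equation}
for an absolute constant $C_0$.

We write $[u]$ or $[\bk]$ for classes in $\cA$,
and put $z_k=[k]$ for $k\ge2$ and $z_0=1$.
Let $\cM_k\subset\cA_k$ be the set of nonnegative integer combinations
of classes of words, and write $\xi\preceq\eta$ if $\eta-\xi\in\cM_k$.
Multiplication by an element of $\cM_l$ preserves this order.

\begin{defn}
A \emph{state} of weight $k\ge2$ is a linear map $\Lambda\colon\cA_k\to\R$
which is nonnegative on $\cM_k$ and satisfies $\Lambda(z_k)=1$.
For $\xi\in\cA_k$ we put $\|\xi\|\coloneqq\sup_\Lambda|\Lambda(\xi)|$,
the supremum being taken over all states.
\end{defn}

The map $Z/\zeta(k)$ is a state.
The next two sections prove that in large weight there is essentially no other.

\begin{thm}\label{thm:rigid}
Every state $\Lambda$ of weight $w$ satisfies
\[\sum_u\bigl|\Lambda([u])-Z(u)\bigr|\le\exp(-cw/\log^2w),\]
where $u$ runs over the admissible words of length $w$.
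\end{thm}

We begin with some elementary bounds. By the sum formula, $0\preceq[u]\preceq z_k$.
So $\|[u]\|\le1$, and any linear map which is nonnegative on $\cM_k$
is a nonnegative multiple of a state.
If $\xi\in\cA_k$, $\eta\in\cM_l$ and $\Lambda$ is a state of weight $k+l$, this gives
\[|\Lambda(\xi\eta)|\le\|\xi\|\Lambda(z_k\eta)\le\|\xi\|\,\|\eta\|\Lambda(z_kz_l).\]
Since $z_kz_l=z_{k+l}+[k,l]+[l,k]$, we obtain
\begin{equation}\label{eq:mult}
\|\xi\eta\|\le3\|\xi\|\,\|\eta\|\qquad(\xi\in\cA_k,\ \eta\in\cM_l).
\end{equation}
The weighted sum formula shows that
\begin{equation}\label{eq:double}
\begin{gathered}
\|[a,b]\|\le(a+b+1)2^{-b},\\
\|z_az_b-z_{a+b}\|\le2(a+b+1)2^{-\min(a,b)}.
\end{gathered}
\end{equation}

The \emph{excess} of $\bk$ is $\sum_{i\ge2}(k_i-1)$,
that is, the number of letters $x$ after the second $y$. For $L\ge2$ put
\[R_w(L)\coloneqq\sum_{\substack{a+b+m=w\\ a\ge1,\ b\ge L,\ m\ge0,\ m\ne1}}[a,b]\,z_m.\]
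By \eqref{eq:mult} and \eqref{eq:double}, we have $\|R_w(L)\|=O(w^22^{-L})$.

\begin{lem}\label{lem:excess}
Let $\bk$ run over the admissible indices of weight $w$.
\begin{enumerate}
\item The sum of the $[\bk]$ of excess at least $L$ is $\preceq R_w(L)$.
\item Let $n>L$. If $k_1>n+L$, put $\bk'=(k_1-n,k_2,\ldots,k_r)$.
Then $z_n[\bk']-[\bk]\in\cM_w$,
and the sum of these differences over all such $\bk$ is $\preceq wR_w(L)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The indices of depth $2$ are among the terms with $m=0$.
Every word of depth $r\ge3$ with first entry $a$ and excess $b$
is a shuffle of $yx^{a-1}yx^{b-1}$ and $y^{r-2}x$.
By duality, the sum of these words is $\preceq[a,b]z_{r-1}$.

(2) One term of the harmonic product $z_n[\bk']$ is $[\bk]$.
Each of the others has an entry greater than $L$ in some position after the first,
and so has excess at least $L$.
A term, together with $\bk$, is determined by the resulting index
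and the position at which $n$ was inserted or added.
Thus each index occurs at most $w$ times in total, and (1) applies.
\end{proof}

\section{Values of height one}
Fix a state $\Lambda$ of weight $w$.
We extend it to lower weights by multiplying by a zeta value close to $1$.
For $\xi\in\cA_k$ with $2\le k\le w-2$, put
\[\lambda(\xi)\coloneqq\Lambda(z_{w-k}\xi),\qquad
\delta_w(\xi)\coloneqq\|z_{w-k}\xi-Z(\xi)z_w\|.\]
Then $\delta_w(\xi)$ is the supremum of $|\lambda(\xi)-Z(\xi)|$ over all $\Lambda$.
We abbreviate $\lambda([u])$ to $\lambda(u)$, and note that $0\le\lambda(u)\le3$.
Applying \eqref{eq:mult} to $(z_{w-k-l}\xi-Z(\xi)z_{w-l})\eta$ gives
\begin{equation}\label{eq:leibniz}
|\lambda(\xi\eta)-Z(\xi)\lambda(\eta)|\le3\delta_{w-l}(\xi)\|\eta\|
\qquad(\eta\in\cM_l).
\end{equation}

By (R4), the element $z_{2n}$ lies in $\R z_2^n$.
So does $[\{2\}^n]=[2,\ldots,2]$,
by Newton's identities for the harmonic product.

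\begin{lem}\label{lem:even}
If $\xi\in\R z_2^n$ and $2\le2n\le w/3$, then $\delta_w(\xi)=O(e^{-cw}|Z(\xi)|)$.
\end{lem}
\begin{proof}
Let $k=2n$, and let $m$ be the largest even integer not exceeding $w/3$.
Comparing the values of $Z$, we find that
\[\xi=\frac{Z(\xi)}{\zeta(k)}z_k,\qquad
z_m\xi=\frac{\zeta(m)}{\zeta(m+k)}Z(\xi)z_{m+k}.\]
Multiply the second equation by $z_{w-m-k}$,
and use \eqref{eq:mult} and \eqref{eq:double}.
\end{proof}

For odd $k$, we show that the generating function of the errors
$\lambda(z_k)-\zeta(k)$ is almost periodic,
and that positivity excludes all its nonzero frequencies.

\begin{prop}\label{prop:single}
For $2\le k\le w/2$, we have $\delta_w(z_k)=O(e^{-cw/\log w})$.
\end{prop}
\begin{proof}
Put $t_b=\Lambda([w-b,b])$ for $2\le b<w$, and $t_b=0$ otherwise. Define
\begin{gather*}
f_b=t_b-(\zeta(b)-1),\qquad f(s)=\sum_{b\ge2}f_bs^{b-1},\\
h(s)=\sin(\pi s)f(s)=\sum_{n\ge2}h_ns^n.
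\end{gather*}
By \eqref{eq:double}, the numbers $t_n$, $f_n$ and $h_n$ are $O(w2^{-n})$.
Since $\lambda(z_k)=1+t_k+t_{w-k}$, we have
\begin{equation}\label{eq:fk}
\lambda(z_k)-\zeta(k)=f_k+O(e^{-cw})\qquad(2\le k\le w/2).
\end{equation}
It is therefore enough to bound $f_k$.

\emph{Periodicity.} The shuffle product gives
\[\lambda(z_k)=\sum_b\biggl(\binom{b-1}{k-1}+\binom{b-1}{w-k-1}\biggr)t_b.\]
For $k\le w/10$, the second binomial coefficient contributes at most
$(w+1)2^{k-w}\binom{w-1}{k-1}=O(e^{-cw})$. Hence
\[\sum_b\binom{b-1}{k-1}t_b-t_k=1+O(e^{-cw})\qquad(1\le k\le w/10),\]
where the case $k=1$ is the sum formula.
The numbers $\zeta(b)-1$ ($b\ge2$) satisfy these equations with no error,
as one sees by summing the binomial series.
So the Taylor coefficients of $f(1+s)-f(s)$ of order at most $w/10-1$ are $O(e^{-cw})$.
This function is $O(w)$ for $|s|\le3/4$,
and Cauchy's estimate for the other coefficients yields
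\begin{equation}\label{eq:periodic}
h(1+s)+h(s)=-\sin(\pi s)\bigl(f(1+s)-f(s)\bigr)=O(e^{-cw})
\end{equation}
for $|s|\le1/2$.

\emph{Growth.} Since $\zeta(\{2\}^i)=\pi^{2i}/(2i+1)!$, we have
\[h_n=\pi\sum_{0\le2i\le n-2}(-1)^i\zeta(\{2\}^i)f_{n-2i}.\]
Let $n\le w/10$. If $n$ is even, then $h_n=O(e^{-cw})$
by Lemma \ref{lem:even} and \eqref{eq:fk}.
If $n=2m+3$, the harmonic products in the following sum telescope:
\[0\preceq\sum_{i=0}^m(-1)^i[\{2\}^i]z_{n-2i}
=\sum_{i=0}^m[\{2\}^i,3,\{2\}^{m-i}]\preceq[\{2\}^m]z_3.\]
Apply $\lambda$ and $Z$ to these inequalities.
By \eqref{eq:leibniz}, Lemma \ref{lem:even} and \eqref{eq:fk},
we get $h_n=O(\zeta(\{2\}^m)+e^{-cw})$.
Now combine this with $h_n=O(w2^{-n})$, using
$\min(e^{-cw},w2^{-n})\le e^{-cw/3}(w2^{-n})^{2/3}$.
After decreasing $c$, we obtain
\begin{equation}\label{eq:growth}
h_n=O\bigl(n^2\pi^n/n!+e^{-cw}(2/3)^n\bigr)\qquad\text{for all }n.
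\end{equation}

\emph{Fourier expansion.} By \eqref{eq:growth} and \eqref{eq:periodic},
\begin{gather*}
h^{(m)}(s)=O\bigl((m+1)^2\pi^m+e^{-cw}2^mm!\bigr)\qquad(0\le s\le1),\\
h^{(m)}(0)+h^{(m)}(1)=O(e^{-cw}2^mm!).
\end{gather*}
Let $M=\lfloor c'w/\log w\rfloor$,
with $c'$ so small that $e^{-cw}2^mm!\le3^{-M}$ for $m\le2M+2$.
The functions $e^{\pi i\nu s}$ with $\nu$ odd form an orthonormal basis of $L^2[0,1]$,
and the corresponding coefficients satisfy
\[\widehat{\phi'}(\nu)=\pi i\nu\,\widehat\phi(\nu)-\phi(0)-\phi(1).\]
Put $g=h''+\pi^2h$, and let $0\le k\le M$.
Two applications of this formula give $\widehat{g^{(k)}}(\pm1)=O(3^{-M})$.
For $|\nu|\ge3$, applying it $M$ times gives
\[\widehat{g^{(k)}}(\nu)=O\bigl(M^2\pi^k|\nu|^{-M}+3^{-M}|\nu|^{-1}\bigr).\]
By Parseval's identity, $\|g^{(k)}\|_{L^2}=O(M^2\pi^k3^{-M})$.
As $|\phi(0)|\le\|\phi\|_{L^2}+\|\phi'\|_{L^2}$,
the same bound holds for $g^{(k)}(0)$ when $k<M$.

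Now $h(0)=h'(0)=0$ and $h^{(k+2)}(0)=g^{(k)}(0)-\pi^2h^{(k)}(0)$.
Hence $h_k=O(M^33^{-M}\pi^k/k!)$ for $k\le M$.
The Taylor coefficients of $s/\sin(\pi s)$ are bounded,
so $f_k=O(M^33^{-M})$ for $k\le M$.
For $k>M$ we already know that $f_k=O(w2^{-M})$.
\end{proof}

\begin{cor}\label{cor:height1}
For $a,b\ge1$ with $a+b\le w/4$, we have
\[\delta_w([y^ax^b])=O(4^{a+b}e^{-cw/\log w}).\]
\end{cor}
\begin{proof}
Let $d_k$ be the maximum of the left side over $a+b=k$.
By (R5), \eqref{eq:leibniz} and Proposition \ref{prop:single},
\[kd_k\le C2^ke^{-cw/\log w}+2\sum_{l=2}^{k-2}2^ld_{k-l}.\]
Since $k\ge2$ and $2\sum_{l\ge2}2^l4^{k-l}=4^k$, the claim follows by induction on $k$.
\end{proof}

\section{Reduction to height one}
We keep the state $\Lambda$ and put $P=\lfloor\gamma w/\log^2w\rfloor$.
Call a quantity \emph{negligible} if it is $O(P^{CP}e^{-cw/\log w})$
with $c$ and $C$ independent of $\gamma$,
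and write $\approx$ for equality up to a negligible term.
Only finitely many pairs $(c,C)$ occur below.
We fix $\gamma>0$ so small that all the negligible terms we meet are $O(3^{-P})$.

Put $X=-\log t$ and $Y=-\log(1-t)$, so that $x=y/(e^Y-1)$ as differential forms.
We will show that $\lambda$ respects the Bernoulli expansion of this identity.
In the next two lemmas, $g$ is a word ending with $x$.

\begin{lem}\label{lem:split}
Let $u=yu'$ be a word and $j\ge0$.
Suppose that $(u\sh y^j)g$ has weight $k\le4P$,
and put $n=w-k$ and $\sigma u=yx^{n-1}(x+y)u'$. Then
\[\lambda\bigl((u\sh y^j)g\bigr)\approx\Lambda\bigl([(\sigma u\sh y^j)g]\bigr).\]
\end{lem}
\begin{proof}
First let $g=x$.
By (R1), the element $z_n[(u\sh y^j)x]$ is the expansion of the series in (R6)
with one more variable $m>0$ and the factor $m^{-n}$.
By (R6) for the two words of $\sigma u$, the part with $m\le n_1$ is $[(\sigma u\sh y^j)x]$.
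The remaining part consists of at most $C^k$ indices, each of excess at least $n-1$.
By Lemma \ref{lem:excess} (1), its norm is $O(C^kw^22^{-n})$, which is negligible.

For the general case we use the identity
\begin{equation}\label{eq:move}
(u\sh y^j)eg=(ue\sh y^j)g-(ue\sh y^{j-1})yg\qquad(e\in\{x,y\}),
\end{equation}
whose last term is absent if $j=0$.
Each application lowers the sum of $j$ and the length of the final word by one.
So $(u\sh y^j)g$ is a signed sum of at most $2^k$ expressions $(uv\sh y^i)x$,
where the words $v$, the exponents $i$ and the signs do not depend on $u$.
Since $\sigma(uv)=(\sigma u)v$, the first case applies to each of them.
\end{proof}

\begin{lem}\label{lem:bernoulli}
Write $s/(e^s-1)=\sum_lB_ls^l/l!$.
If $1\le a<K$ and $y^Kxg$ has length at most $4P$, then
\begin{multline*}
\lambda(y^axg)\approx\sum_{l=0}^{K-a}\frac{B_l}{l!}\frac{(a+l-1)!}{a!}\lambda(y^{a+l}g)\\
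+O\Bigl(6^{a-K}\frac{K!}{a!}\lambda\bigl(y^K(x+y)g\bigr)\Bigr).
\end{multline*}
The same holds with $Z$ in place of $\lambda$.
\end{lem}
\begin{proof}
Put $\alpha_m=m!\,\lambda(y^m(x+y)g)$ and $\beta_m=m!\,\lambda(y^{m+1}g)$.
Fix $0\le j<K$. For $0\le i\le K-j$, let
\[T_i=j!\,\Lambda\bigl(\bigl[\bigl((yx^{n_i}y^i)\sh y^j\bigr)(x+y)g\bigr]\bigr)\ge0,\]
where $n_i$ is chosen to make the weight equal to $w$.
Lemma \ref{lem:split} for $u=y^i$ gives
\[T_{i-1}+T_i\approx\alpha_{i+j}/i!\qquad(i\ge1).\]
Next, \eqref{eq:move} and Lemma \ref{lem:split} for $u=y$ give
\[T_0\approx j!\,\lambda\bigl((y\sh y^j)g-(y\sh y^{j-1})yg\bigr)=\beta_j.\]
Since $T_{K-j-1}\ge0$, the number $T_{K-j}$ is at most $\alpha_K/(K-j)!$
up to a negligible term. Taking an alternating sum, we obtain
\[\beta_j\approx\sum_{i=1}^{K-j}\frac{(-1)^{i-1}}{i!}\alpha_{i+j}
+O\Bigl(\frac{\alpha_K}{(K-j)!}\Bigr).\]

We invert this triangular system with the series
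$s/(1-e^{-s})=\sum_lb_ls^l$, for which $b_l=O(6^{-l})$ because $6<2\pi$.
The result is
\[\sum_{l=0}^{K-a}b_l\beta_{a-1+l}
\approx\alpha_a+O\biggl(\sum_{l=0}^{K-a}\frac{6^{-l}\alpha_K}{(K-a+1-l)!}\biggr)
=\alpha_a+O(6^{a-K}\alpha_K).\]
The claim follows, since $a!\,\lambda(y^axg)=\alpha_a-\beta_a$
and $s/(1-e^{-s})-s=s/(e^s-1)$.
For the last assertion, take $\Lambda=Z/\zeta(w)$.
\end{proof}

We also need the inequalities
\begin{equation}\label{eq:XY}
XY\le1,\qquad XY^2\le1,\qquad X^2Y\le1\qquad(0<t<1).
\end{equation}
The first two follow from $X\le1/(e^Y-1)$ and $e^Y-1\ge\max(Y,Y^2)$,
and the third follows by symmetry.

The Bernoulli expansion diverges near $t=1$.
We avoid this region by multiplying by $[y^Px^P]$,
whose integral is concentrated where the two halves of the word meet near $t=1/2$.

\begin{prop}\label{prop:short}
For every admissible word $v$ of length $k\le P$, we have
$\delta_w([v])\le C^k(9/10)^P$.
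\end{prop}
\begin{proof}
Put $\Delta=\lambda-Z$ and $\omega(a,b)=a!\,b!\,3^{2P-a-b}$.

First let $a,b\ge P$ and $a+b=3P$.
Let $u$ be an admissible word of length at most $4P$
which contains $y^ax^b$ as a subsequence. We claim that
\begin{equation}\label{eq:boundary}
\omega(a,b)\bigl(\lambda(u)+Z(u)\bigr)=O(P^33^{-P}).
\end{equation}
Indeed, $u$ is a shuffle of $y^{a-1}x^{b-1}$ with a word
which contains the first and last letters of $u$ and is therefore admissible.
By \eqref{eq:leibniz} and Corollary \ref{cor:height1},
the number $\lambda(u)+Z(u)$ is $O(Z(y^{a-1}x^{b-1}))$ up to a negligible term. Moreover,
\begin{align*}
(a-1)!\,(b-2)!\,Z(y^{a-1}x^{b-1})
&=\int_0^1\frac{(XY^2)^{a-P}(X^2Y)^{b-P}}{X^2Y}\frac{dt}t\\
&\le\int_0^1(Y^3+X^2Y)\frac{dt}t<\infty
\end{align*}
by \eqref{eq:XY}, because one of $a-P$ and $b-P$ is at least $2$.
This proves \eqref{eq:boundary}.

Say that an admissible word has \emph{type} $(a,b,m)$ if it has length $a+b+m$
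and can be written as $u_1u_2$, where $u_1$ contains exactly $a$ letters $y$
and $u_2$ contains exactly $b$ letters $x$.
For $0\le m\le P$, let $E_m$ be the maximum of $\omega(a,b)|\Delta(u)|$
over all $a,b\ge P$ with $a+b\le3P$ and all $u$ of type $(a,b,m)$.
By Corollary \ref{cor:height1}, $E_0$ is negligible. We show that
\begin{equation}\label{eq:rec}
E_m\le CE_{m-1}+CP^33^{-P}\qquad(m\ge1).
\end{equation}
Let $u$ have type $(a,b,m)$, and put $J=3P-a-b$.
If $J=0$, use \eqref{eq:boundary}.
Otherwise we may assume by duality that $u_1$ contains an $x$,
so that $u=y^{a_0}xg$ with $1\le a_0\le a$.
Apply Lemma \ref{lem:bernoulli} with $K=a_0+J$ to both $\lambda$ and $Z$.
The word $y^{a_0+l}g$ has type $(a+l,b,m-1)$, and its coefficient is
\[O\Bigl(6^{-l}\frac{(a+l)!}{a!}\Bigr)
=O\Bigl(2^{-l}\frac{\omega(a+l,b)}{\omega(a,b)}\Bigr).\]
The coefficient of the remainder satisfies the same bound with $l=J$,
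and \eqref{eq:boundary} applies to its two words with the pair $(a+J,b)$.
This proves \eqref{eq:rec}, and so $E_m\le C^{m+1}P^33^{-P}$.

The product $y^Px^P\sh v$ has $\binom{2P+k}k\le10^k(11/10)^{2P+k}$ terms.
Cutting a term after the last letter of $y^P$ shows that it has a type $(a,b,m)$
with $a,b\ge P$, $a+b\le3P$ and $m\le k$.
Since $\omega(a,b)\ge P!^2$, we get
\[\bigl|\Delta([y^Px^P][v])\bigr|\le C^kP^3(1.21/3)^P/P!^2.\]
On the other hand, $\Delta([y^Px^P][v])\approx Z(y^Px^P)\Delta(v)$
by \eqref{eq:leibniz} and Corollary \ref{cor:height1}.
Restricting the first $P$ variables to $(0,1/2)$ and the others to $(1/2,1)$
gives $Z(y^Px^P)\ge(\log2)^{2P}/P!^2$.
The proposition follows because $1.21/(3\log^22)<0.84$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
Let $L=\lfloor\varepsilon P\rfloor$, where $\varepsilon\le1/20$ is a small positive constant.
By Lemma \ref{lem:excess} (1), the words $u$ for which $u$ or $u^\dagger$
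has excess at least $L$ contribute $O(w^22^{-L})$ in total.

Every other word has the form $u=yx^pvy^qx$,
where $v$ is empty or admissible and has length less than $2L$.
There are at most $w4^L$ of these.
Form $u'$ from $u$ by replacing each of $p$ and $q$ which exceeds $8L$ by $4L$.
At least one of them is replaced, and $u'$ has length $k\le20L$.
Apply Lemma \ref{lem:excess} (2), with $4L$ in place of $L$, to the run $x^p$
if it was shortened, and its dual to the run $y^q$ if that was shortened.
Together with \eqref{eq:mult} and \eqref{eq:double}, this gives
\[\bigl\|[u]-z_{w-k}[u']\bigr\|=O(w^316^{-L}).\]
Hence Proposition \ref{prop:short} shows that
\[\Lambda([u])=Z(u')+O\bigl(w^316^{-L}+C^{20L}(9/10)^P\bigr).\]
This holds for every state, including $Z/\zeta(w)$.
As $\zeta(w)=1+O(2^{-w})$, we may replace $Z(u')$ by $Z(u)$.
For small $\varepsilon$, the sum of these errors over $w4^L$ words is $O(e^{-cP})$.
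\end{proof}

\section{From real to integer coefficients}
We first treat elements which are very large in every state.

\begin{lem}\label{lem:round}
There is a constant $C_1>1$ with the following property.
If $\xi\in\cA_k$ is an integer combination of classes of words
and $\Lambda(\xi)\ge C_1^k$ for every state $\Lambda$, then $\xi\in\cM_k$.
\end{lem}
\begin{proof}
Put $K=(2C_0)^k$ and $C_1=4C_0$.
By the sum formula, $\xi-K\sum_u[u]=\xi-K(k-1)z_k$,
and this is nonnegative in every state.
By Farkas' lemma, it is a nonnegative real combination of classes of words.

Let $a$ be an integer vector representing $\xi$,
and choose a basis $\rho_1,\ldots,\rho_s$ of $I_k$ among the vectors in \eqref{eq:short}.
We have found $\theta_i\in\R$ such that all entries of $a+\sum_i\theta_i\rho_i$
are at least $K$.
Since $s\le2^k$, the integer vector $a+\sum_i\lfloor\theta_i\rfloor\rho_i$
has nonnegative entries, and it also represents $\xi$.
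\end{proof}

\begin{lem}\label{lem:divide}
If $N=2\cdot7^j$, then $z_N=Q[\{2\}^{N/2}]$ for an integer $Q\ge N!/\pi^N$.
\end{lem}
\begin{proof}
Both elements lie in $\R z_2^{N/2}$, so the equation holds with
\[Q=\zeta(N)(N+1)!/\pi^N=2^{N-1}(N+1)|B_N|.\]
The numbers $7^i+1$ are even, and the numbers $2\cdot7^i+1$ are divisible by $3$.
By the von Staudt--Clausen theorem, $B_N$ therefore has denominator $6$.
As $3$ divides $N+1$, the number $Q$ is an integer.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (1)]
We now write $\xi=\sum a_\bk[\bk]\in\cA_w$ for the formal element,
and prove that $\xi\in\cM_w$.
By duality we may assume that only depths at most $w/2$ occur.
This at most doubles $A\coloneqq\max|a_\bk|$, and we may assume that $A\ge1$.

Choose $N=2\cdot7^j$ with $w/70<N\le w/10$.
We divide $\xi$ approximately by $z_N$. Put
\[\xi_0=\sum_{k_1\ge2N}a_\bk[k_1-N,k_2,\ldots,k_r].\]
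An index with $a_\bk\ne0$ and $k_1<2N$ has excess at least $w/2-2N\ge N$.
So the two parts of Lemma \ref{lem:excess} give
\begin{equation}\label{eq:division}
\pm(\xi-z_N\xi_0)\preceq A(w+1)R_w(N-1).
\end{equation}
In each term $[a,b]z_m$ of $R_w(N-1)$, one of $a,b,m$ is at least $3N$.
Lowering it by $N$ produces a term $[a',b']z_{m'}$ of $R_{w-N}(N-1)$,
and $[a,b]z_m\preceq z_N[a',b']z_{m'}$ by the harmonic product.
Each term is produced at most three times.
Thus $R_w(N-1)\preceq3z_NR_{w-N}(N-1)$, and
\[z_N\xi'\preceq\xi,\qquad\text{where }\xi'\coloneqq\xi_0-3A(w+1)R_{w-N}(N-1).\]

By \eqref{eq:division}, we have $\zeta(N)Z(\xi_0)=Z(\xi)+O(Aw^32^{-N})$.
Theorem \ref{thm:rigid} then shows that every state $\Lambda$ of weight $w-N$ satisfies
\[\Lambda(\xi')=Z(\xi)/\zeta(N)+O(Ae^{-cw/\log^2w}).\]
If the constant in \eqref{eq:main} is small enough,
it follows that $\Lambda(\xi')\ge Z(\xi)/2\ge e^{-w}$.
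The integer $Q$ of Lemma \ref{lem:divide} exceeds $(eC_1)^w$ for large $w$.
Hence $Q\xi'\in\cM_{w-N}$ by Lemma \ref{lem:round}, and
\[0\preceq[\{2\}^{N/2}]\cdot Q\xi'=z_N\xi'\preceq\xi.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (2)]
Let $j=\lfloor w/11\rfloor$, and write $w-2j=a+b$ with $0\le a-b\le1$.
Then $b>4j$. Consider $\xi=Z(y^a(xy-yx)^jx^b)$, whose coefficients are $0$ and $\pm1$.
With $Y=-\log(1-t_1)$ and $X=-\log t_{2j}$, we have
\[\xi=\int_{0<t_1<\dots<t_{2j}<1}\frac{Y^aX^b}{a!\,b!}
\prod_{i=1}^j(t_{2i}-t_{2i-1})\prod_{i=1}^{2j}\frac{dt_i}{t_i(1-t_i)}.\]
Since $Y\ge t_1$ and $X\ge1-t_{2j}$,
Dirichlet's integral gives $\xi\ge1/(w+j)!\ge w^{-2w}$.

The inequalities \eqref{eq:XY} still hold, because $X\le-\log t_1$. Therefore
\[\frac{X^2Y^2}{t_i(1-t_i)}\le X^2Y^2\Bigl(1+\frac1Y\Bigr)\Bigl(1+\frac1X\Bigr)\le4,
\qquad Y^{a-4j}X^{b-4j}\le1.\]
Also $\prod_i(t_{2i}-t_{2i-1})\le j^{-j}$. For large $w$ we obtain
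\[\xi\le\frac{16^jj^{-j}}{a!\,b!\,(2j)!}\le\frac{3^w16^jj^{-j}}{w!}<\frac1{w!}.\]
Every MZV of weight $w$ is at least $1/w!$, since its integrand is at least $1$.
So $\xi$ is not a sum of such values.
\end{proof}

\section{Coefficients of interpolated values}
To apply Theorem \ref{thm:main}, we need a quantitative form of Yamamoto's inequality.
We obtain it by the telescoping argument
which Hoffman and Ohno \cite{HO} used for the cyclic sum formula.

\begin{prop}\label{prop:lower}
Let $1\le d<r$ and $d\le s\le r$.
Suppose that the last $s$ entries of $\bk$ have sum $m$
and do not form $(\{1\}^{s-1},2)$. Then $D_d(\bk)\ge(d+1)^{-m-1}$.
\end{prop}
\begin{proof}
For $\bn=(n_1,\ldots,n_r)$ with $0<n_1\le\dots\le n_r$, put $\Pi=n_1\cdots n_r$ and
\[F(\bn)=n_1^{1-k_1}\cdots n_{r-1}^{1-k_{r-1}}n_r^{2-k_r}.\]
Let $\rho$ count the distinct entries of a tuple.
Then $S_d(\bk)=\sum_{\rho(\bn)=d}F(\bn)/(\Pi n_r)$. We claim that
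\begin{equation}\label{eq:flow}
D_d(\bk)=\sum_{\substack{0<n_0\le\dots\le n_r\\ \rho(n_0,\ldots,n_r)=d+1}}
\frac{F(n_0,\ldots,n_{r-1})-F(n_1,\ldots,n_r)}{n_1\cdots n_r(n_r-n_0)}.
\end{equation}
Since $d<r$, two adjacent variables always coincide.
So each of the two parts of the series is bounded by
\[r\sum_{n_0<n_r}\frac{(1+\log n_r)^r}{n_0n_r(n_r-n_0)}<\infty,\]
and we may compare the coefficients of $F(\bn)$.
If $\rho(\bn)=d$, the coefficient on the right is
\[\frac1\Pi\sum_{n>n_r}\Bigl(\frac1{n-n_1}-\frac1n\Bigr)
-\frac1\Pi\sum_{0<n<n_1}\frac1{n_r-n}=\frac1{\Pi n_r}.\]
If $\rho(\bn)=d+1$, it is
\[\frac1\Pi\Bigl(\frac1{n_r-n_1}-\frac1{n_r}\Bigr)-\frac1{\Pi(n_r-n_1)}
=-\frac1{\Pi n_r}.\]
This proves \eqref{eq:flow}.

All terms of \eqref{eq:flow} are nonnegative, so it suffices to estimate one of them.
Choose $i>r-s$ such that the exponent of $n_i$ in $F$ is nonzero.
Take $n_0=\dots=n_{r-s}=1$, and let the sequence increase by $1$ at exactly $d$
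of the remaining positions, one of which is $i$.
The numerator is then at least $F(\bn)/d$.
So the term is at least $d^{-2}(d+1)^{1-m}\ge(d+1)^{-m-1}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Y}]
The coefficients of $D_d(\bk)$ are $0$ and $\pm1$.
By Theorem \ref{thm:main}, there is therefore a constant $c_1>0$ such that,
for large $w$, the number $D_d(\bk)$ is a sum of MZVs
whenever Proposition \ref{prop:lower} applies with $m\le c_1w/\log^3w$.
We take $c=c_1/4$.
We may assume that $\bk\ne(\{1\}^{r-1},2)$,
since otherwise $D_d(\bk)=0$ by the sum formula.

(1) Take $s=r-1$. This leaves only $\bk=(k_1,\{1\}^{r-2},2)$ with $k_1\ge2$.
Ohno's relation \cite{O} says that the sum of the MZVs of weight $w$
obtained by increasing the entries of a given admissible index
is unchanged when that index is replaced by its dual.
For $d\ge2$, the number $S_d(\bk)$ is this sum for $(k_1,\{1\}^{d-2},2)$,
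whose dual is $(d,\{1\}^{k_1-2},2)$.
Hence $S_d(\bk)$ is the sum of the MZVs of weight $w$ and depth $k_1$
whose first entry is at least $d$.
By the sum formula this also holds for $d=1$.
So $D_d(\bk)$ is the sum of those whose first entry equals $d$.

(2) Taking partial sums identifies the admissible indices of weight $w$
with the subsets of $\{1,\ldots,w-2\}$. Put $\ell=\lfloor cw/\log^3w\rfloor$.
For a proportion of the subsets tending to $1$,
the intersection with $\{w-1-3\ell,\ldots,w-2\}$ has at least $\ell$ elements
and is not an interval.
Let $s$ be the size of this intersection.
Then Proposition \ref{prop:lower} applies to every $d\le\ell$, with $m\le3\ell+1$.

(3) Taking $s=r$ gives $D_d(\bk)\ge w^{-w-1}$.
As in the proof of Lemma \ref{lem:excess} (2),
the harmonic product expands $\zeta(n)D_d(\bk)$
with coefficients at most $w$ in absolute value.
If $n\ge Cw\log^3w$ and $C$ is large enough,
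then Theorem \ref{thm:main} (1) applies in weight $n+w$.
\end{proof}

\end{document}
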